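\documentclass[leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{A Bogomolov theorem for heights of algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

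\begin{abstract}
We study one-parameter families of curves over $\Qb$ whose Jacobians have a constant
factor with complex multiplication. Under two Hodge-theoretic conditions, we prove that
the corresponding transcendental component of the Gross--Schoen cycle has
Beilinson--Bloch height at least a positive constant at all but finitely many algebraic
parameters. This applies to every Lefschetz pencil on a simple CM abelian surface.
The proof shows that the height comes from arithmetically nef line bundles, so that
parameters of small height are equidistributed.
\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\theTheorem}{\Alph{Theorem}}

Let $\Gamma$ be a smooth projective pointed curve over $\Qb$, and let
$\Delta\in CH^2(\Gamma^3)_{\QQ}$ be its modified diagonal \cite{GrS}.
The Hodge index conjectures of Beilinson \cite{Be} and Gillet--Soul\'e \cite{GiS} predict
that a non-zero cycle $z$ obtained from $\Delta$ by correspondences of $\Gamma$ has
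Beilinson--Bloch height $\pair{z,z}_{BB}>0$.
For divisors, positivity of this sort is the theorem of Faltings and Hriljac, which
Moriwaki \cite{MoCont} extended to an inequality for arithmetic volumes.
In codimension two, Gao and Zhang \cite{GZ} bound the height of $\Delta$ below by
$\epsilon h-c$ on an open part of the moduli space, where $h$ is a Weil height.
Such a bound gives no sign at the infinitely many parameters with $h\le c/\epsilon$.
Our aim is to reach these parameters, and to obtain a gap of Bogomolov type there.

Fix an embedding $\Qb\subset\CC$. Let $S$ be a smooth affine curve over $\Qb$, and let
$f:C\to S$ be a smooth projective family of curves with a section $o$ and Jacobian $J$.
Suppose that we are given a surjective homomorphism $J\to B\times S$, where $B$ is an
abelian variety with complex multiplication. Let $Z$ be the center of $\End(B)_{\QQ}$.
It acts on $J$ up to isogeny, by zero on the complement of $B$.
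Let $\pi\in Z\otimes Z$ be an idempotent such that
\[
T=\pi\bigl(H^1(B,\QQ)\otimes H^1(B,\QQ)\bigr)
\]
has no non-zero Hodge class. The largest such $T$ is the \emph{transcendental part}.
For $t\in S(\Qb)$ put
\[
z_t=(\pi\otimes1)\Delta_t\in CH^2(C_t^3)_{\QQ}.
\]
These cycles belong to the motive $T\otimes H^1(C_t)$. It has a part of type $(3,0)$, so
it is not a Tate twist of the $H^1$ of an abelian variety.
Pull-back by $C\to J\to B$ and cup product map $T$ onto a Hodge structure
\[
W\subset H^1(S,R^1f_*\QQ)\subset H^2(C,\QQ).
\]

\begin{Theorem}[cf. Theorem~\ref{thm:main}]\label{thm:A}
Suppose that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $W^{1,1}\ne0$, and
\item $W$ is not contained in $H^1(S,\mathbb{U})$ for any local subsystem
$\mathbb{U}\subset R^1f_*\QQ$ with finite monodromy.
\end{enumerate}
Let $h$ be a Weil height of positive degree on $S$. Then there is $c>0$ such that
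\[
\pair{z_t,z_t}_{BB}\ge c\max\{1,h(t)\}
\]
for all but finitely many $t\in S(\Qb)$.
\end{Theorem}

\begin{Corollary}[cf. Corollary~\ref{cor:pencil}]
Let $B$ be a simple CM abelian surface, or a product of two non-isogenous CM elliptic
curves, and let $T$ be the transcendental part.
Then the conclusion of Theorem~\ref{thm:A} holds for every Lefschetz pencil of very ample
curves on $B$.
\end{Corollary}

No condition is placed on the degree of $t$, on its height, or on the reduction of the
family. For pencils, $z_t$ is closely related to the arithmetic diagonal whose positivity
is discussed by Zhang in \cite{ZhCS}. A gap cannot hold for all families of cycles:
Laga and Shnidman \cite{LS} found a one-parameter family in which the Ceresa cycle is
torsion infinitely often without being identically torsion.

The height of $z_t$ is a sum of heights attached to adelic line bundles $D_{P,Q}$ on $S$,
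one for each member $dP\otimes dQ$ of an eigenbasis of $T_{\CC}$.
For the Gross--Schoen line bundle, nefness of the geometric part is known
(see \cite{Dong}). What we need is arithmetic nefness.

\begin{Theorem}[cf. Theorem~\ref{thm:nef}]\label{thm:C}
The adelic line bundle $D=D_{P,Q}$ meets every effective arithmetic divisor
non-negatively. If $\deg D>0$, then $(D^2)\ge0$, and the Galois orbits of any sequence of
distinct points with $h_D\to0$ are equidistributed with respect to $c_1(D)/\deg D$.
\end{Theorem}

Theorem~\ref{thm:A} follows by comparing the limit measures of a $(2,0)$-class and of a
$(1,1)$-class. Equidistribution goes back to Szpiro--Ullmo--Zhang \cite{SUZ}, and the
comparison of two limit measures to Ullmo \cite{Ul} and Zhang \cite{ZhEq}.
The closest model for our argument is the work of DeMarco and Mavraki \cite{DM} on sections
of elliptic surfaces. Our use of monodromy follows the study of Betti maps in \cite{ACZ}.
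For points, heights are non-negative from the start. For cycles this has to be proved, and
we use the following inequality, for which we know no published reference.

\begin{Theorem}[cf. Theorem~\ref{thm:index}]\label{thm:D}
We have $h_{D_{P,Q}}(t)\ge0$ for every $t\in S(\Qb)$.
\end{Theorem}

Here is the idea when $P$ and $Q$ are maps from a curve $\Gamma$ to CM elliptic curves.
The N\'eron--Tate height $n$ of the image of $\Gamma$ in the product is non-negative.
If the height $\eta$ of the cycle were negative, we would look for curves carrying the same
cycle on which $n$, suitably normalized, keeps decreasing.

Fiber products over the first elliptic curve leave the normalized $n$ unchanged.
So do certain ample curves on $\Gamma\times\Gamma$. Tilting the class of such a curve by a
small amount $\rho$ adds a positive multiple of $\rho\eta$ to $n$, but it also adds an error of
order $\rho$. If the curve is cut out by a section as small as the arithmetic
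Hilbert--Samuel formula allows, the error drops to order $\rho^2$.
After $k$ steps its coefficient is $O(k)$, and the choice $\rho=\epsilon/k$ makes the gain
diverge faster than the error. This is the logarithmic cut-off of planar potential theory.

We do not prove the Hodge index conjecture for the whole Gross--Schoen cycle.
Nor do we treat the part of $H^1(B)^{\otimes2}$ spanned by Hodge classes, where the question
becomes a case of the relative Bogomolov conjecture \cite{DGH}.

Section~1 sets up an intersection calculus, and Section~2 proves Theorem~\ref{thm:D} with it.
Section~3 treats vertical curves and singular fibers, and proves Theorem~\ref{thm:C}.
Section~4 compares the curvature forms. Section~5 contains the proof of the main theorem.

\renewcommand{\thesubsubsection}{\arabic{subsubsection}}
\subsection*{Conventions and terminology}

\subsubsection{}
Varieties are over $\Qb$. We use integrable adelic line bundles and their Deligne pairings
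as in \cite{ZhSP, YZ}, with real or complex coefficients.
On a projective variety of dimension $d$, the geometric intersection number is
$\deg(L_1\cdots L_d)$ and the arithmetic one is $(L_0\cdots L_d)$.
Arithmetic numbers and sums over places are normalized so as not to depend on the number
field. A real number also denotes the trivial line bundle with that constant height.

\subsubsection{}
Let $A$ be a polarized abelian variety. For $U,V\in\Mor(X,A)$, let $\pair{U,V}$ be the
pull-back of the Poincar\'e bundle with its canonical metric, with the sign that makes
$\pair{U,U}$ nef. We extend it to a hermitian pairing on $\Mor(X,A)\otimes\CC$, and call the
elements of this space \emph{maps}. Put $H_U=\pair{U,U}$.
A \emph{quadratic class} is a linear combination of classes $\pair{U,V}$.
A \emph{positive class} is a sum of classes $H_U$; it is nef.
The same notation is used for abelian schemes.

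\subsubsection{}\label{CT:kind}
We fix one polarized member $A$ in each simple isogeny class. In each simple factor of
$\End(A)\otimes\CC$ we fix a minimal idempotent $e$ that is invariant under the antilinear
extension of the Rosati involution. Such an $e$ is called a \emph{kind}, and its \emph{rank}
is $\dim eH_1(A,\CC)$. A map $U$ has kind $e$ if $eU=U$.
If $A$ has complex multiplication, we call $e$ a \emph{CM kind}. It has rank one, and its
complex conjugate $\bar e$ is a different kind.

\renewcommand{\theTheorem}{\arabic{section}.\arabic{Theorem}}

\section{Quadratic classes on virtual curves}

We write $\equiv$ when two expressions have the same geometric and arithmetic intersection
numbers with all products of quadratic classes.

\begin{Lemma}\label{lem:square}
If $P,P',U,U'$ are maps of the same CM kind on a projective variety, then
\[
\pair{P,U}\pair{P',U'}+\pair{P,U'}\pair{P',U}\equiv0.
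\]
In particular $\pair{P,U}\pair{P,U'}\equiv0$.
\end{Lemma}

\begin{proof}
By polarization it is enough to show $H_P^2\equiv0$. All classes that occur in an
intersection number are pulled back from symmetric classes on one abelian variety $A$.
There the curvature of $H_P$ has rank at most one, so all geometric numbers containing
$H_P^2$ vanish.

We prove $(H_P^2N_1\cdots N_{d-1}\cdot Y)=0$ for nef symmetric $N_i$ and subvarieties
$Y\subset A$ of dimension $d$, by descending induction on $d$. For $Y=A$, pull back by
multiplication by $2$. Otherwise choose $Y'\supset Y$ of dimension $d+1$, and a non-zero
section on $Y'$ of an ample symmetric class $L$ that vanishes on $Y$.
It is a small section of $L+c$ for some $c$. Hence
\[
0\le(H_P^2N_1\cdots N_{d-1}\cdot Y)\le(H_P^2N_1\cdots N_{d-1}(L+c)\cdot Y')=0.\qedhere
\]
\end{proof}

Let $X$ be a smooth irreducible projective variety of dimension $d$ with a finite morphism
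to an abelian variety. Let $\Lambda$ be a positive multiple of a product of $d-1$ (resp.
$d-2$) positive classes. We call $\Gamma=(X,\Lambda)$ a \emph{virtual curve} (resp.
\emph{virtual surface}). Intersection numbers on $\Gamma$ are computed on $X$ with the extra
factor $\Lambda$. We write $\int_\Gamma$ for the Deligne pairing along $X\times X'\to X'$,
again with this factor.

\begin{Lemma}\label{lem:int}
Let $\Gamma$ be a virtual curve, $N$ a quadratic class on it, and $U,V$ maps from it to
$A,A'$. There are $UV^\dagger\in\Hom(A',A)_{\CC}$ and $U[N]\in A(\Qb)_{\CC}$ such that
\[
\int_\Gamma\pair{U,u}\pair{v,V}=-\pair{UV^\dagger v,u},\qquad
\int_\Gamma\pair{U,u}N=\pair{U[N],u}
\]
for all maps $u,v$ from any $X'$ to $A,A'$. If $A=A'$, then $\deg\pair{U,V}$ is the trace of
$UV^\dagger$ on $H_1(A,\CC)$.
\end{Lemma}

\begin{proof}
We may take for $U,V$ morphisms and for $u,v$ the projections of $A\times A'$.
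The first Deligne pairing is then additive in $u$ and in $v$, and the second is additive
in $u$. By Tate's argument they are canonically metrized, and so have the stated form.
The element $UV^\dagger$ depends linearly on the class of the $1$-cycle $\Lambda$.
For a true curve it is the composite of $U$ with the adjoint of $V$, both regarded as
homomorphisms from the Jacobian, and the trace formula is classical.
\end{proof}

If $U,V$ have kinds $e,e'$, then $UV^\dagger=e\,UV^\dagger e'$. In particular
$UU^\dagger=d(U)e$ with $d(U)\ge0$, and $\deg H_U$ is $d(U)$ times the rank of $e$.

Until Theorem~\ref{thm:index} we fix CM kinds $e_1,e_2$ and a kind $e_3$ of rank $g$, with
$e_2\ne\bar e_1$ and $e_3\ne\bar e_1,\bar e_2$. Each virtual curve will carry maps $P,Q,R$ of
these kinds. Thus
\begin{equation}\label{eq:zero}
P\bar P^\dagger=Q\bar Q^\dagger=P\bar Q^\dagger=P\bar R^\dagger=Q\bar R^\dagger=0.
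\end{equation}
For two such objects we define, on $\Gamma\times\Gamma'$,
\[
\eta(\Gamma,\Gamma')=-\bigl(\pair{P,P'}\pair{Q,Q'}\pair{R,R'}\bigr).
\]
This is a hermitian form. Let $z(\Gamma)=z(P,Q,R)$ be the functional $\eta(\Gamma,\cdot)$.
It is trilinear in $(P,Q,R)$. It vanishes if one entry is constant, by \eqref{eq:zero} and
Lemma~\ref{lem:int}. It also vanishes if $Q$ or $R$ is a multiple of $P$, by
Lemma~\ref{lem:square}.

\begin{Lemma}\label{lem:lin}
Let $(X,\Lambda)$ be a virtual surface with maps $P,Q,R$. Let $s$ be a non-zero section of a
positive class $L$ with integral coefficients. Then
$z(\operatorname{div}s,\Lambda)=z(X,\Lambda L)$.
\end{Lemma}

\begin{proof}
Choose $c$ so that $s$ is a small section of $L+c$. For quadratic classes $N_1,N_2,N_3$ on
$(X,\Lambda)\times\Gamma'$, consider the two trilinear forms
\[
\deg(N_1N_2N_3)\quad\text{and}\quad
(N_1N_2N_3(L+c))-(N_1N_2N_3\cdot\operatorname{div}s).
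\]
Both are non-negative on positive classes. The second is an integral of $-\log\|s\|$, so on
positive classes it vanishes whenever the first does.

For $\lambda>0$, the class $\pair{P,P'}$ is a fixed linear combination of the four classes
$H_{\lambda^{-1}P+i^k\lambda P'}$. Each of these is at most
$2\lambda^{-2}H_P+2\lambda^2H_{P'}$, in the sense that the difference is positive.
The same holds for $Q$ and $R$. In the product of the three bounds, only terms with two
factors from $X$ and one from $\Gamma'$ contribute. So both forms are $O(\lambda^{-2})$ on
$\pair{P,P'},\pair{Q,Q'},\pair{R,R'}$, and hence vanish there.
\end{proof}

By a \emph{cycle} we mean a finite sum, with positive real coefficients, of smooth
projective curves with maps $P,Q,R$. Singular curves are replaced by their normalizations.
The functional $z$, the numbers $d(U)$ and all intersection numbers are extended additively.

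\begin{Lemma}\label{lem:approx}
\begin{enumerate}
\item Let $\Gamma$ be a virtual curve on which some positive class has non-zero degree.
If $N$ is a real quadratic class with $\deg N=0$, then $(N^2)\le0$.
\item Let $(X,\Lambda)$ be a virtual surface with maps $P,Q,R$, and $L$ a positive class with
$\deg(L^2)>0$. Put $\mu=(L^3)/(3\deg(L^2))$. Given finitely many positive classes, there are
cycles $Y_j$ on $X$ such that $z(Y_j)\to z(X,\Lambda L)$ in a finite-dimensional space, and
\[
\deg(N\cdot Y_j)\to\deg(NL),\qquad
\limsup_j\,(NN'\cdot Y_j)\le(NN'L)-\mu\deg(NN')
\]
for all $N,N'$ among these classes.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the arithmetic Demailly approximation theorem of Qu and Yin \cite{QY}.
It says that an ample hermitian line bundle $\mathcal{L}$ on a normal, generically smooth,
projective arithmetic variety has sections $s_j$ of $k_j\mathcal{L}$ with the following
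properties: the divisor of $s_j$ is generically smooth and has no vertical component, and
$k_j^{-1}\log\|s_j\|\to0$ in $L^1$.

Each factor of $\Lambda$ is a limit of ample positive classes with rational coefficients,
inside a finite-dimensional space of quadratic classes. Up to an arbitrarily small uniform
error, such a class is given by an ample hermitian line bundle on a model that also carries
the finitely many other classes involved. So we may replace the factor by
$k_j^{-1}\operatorname{div}s_j$, and this changes the intersection numbers of those classes as
little as we like. In dimension at least two, a smooth ample divisor is irreducible.
We do this for each factor in turn. Then (1) follows from the Hodge index theorem of
Faltings and Hriljac.

For (2), Lemma~\ref{lem:lin} shows that $z$ is controlled in the process.
So we may assume that $X$ is a surface and that $L$ is ample with rational coefficients.
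For $\epsilon>0$ we have $((L-\mu+\epsilon)^3)>0$. By the arithmetic Hilbert--Samuel formula
\cite{ZhSP}, some multiple $k(L-\mu+\epsilon)$ has a non-zero small section $s$.
The cycle $k^{-1}\operatorname{div}s$ satisfies the required inequality up to $O(\epsilon)$,
and Lemma~\ref{lem:lin} computes its $z$.
\end{proof}

\section{A Hodge index inequality}

For a cycle or a virtual curve $\Gamma$, put $\eta=\eta(\Gamma,\Gamma)$ and
\begin{gather*}
p=d(P),\quad q=d(Q),\quad r=d(R),\\
a=(H_QH_R),\quad b=(H_PH_R),\quad n=(H_PH_Q),\quad w=(H_R^2).
\end{gather*}
When $\eta<0$ we use the ratios
\[
\alpha=\frac{pa}{|\eta|},\qquad\beta=\frac{qb}{|\eta|},\qquad
\gamma=\frac{rn}{|\eta|},\qquad\delta=\frac{pqw}{r|\eta|}.
\]
They are non-negative, and they do not change when $P$, $Q$ or $R$ is multiplied by a scalar.

A \emph{twist} of $\Gamma$ is obtained by multiplying $P,Q,R$ by fifth roots of unity with
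product $1$. It has the same $z$. On the product of $\Gamma$ with a twist, we write
$U_1,U_2$ for the two copies of $U\in\{P,Q,R\}$, and we put
\[
\Sigma_U=H_{U_1}+H_{U_2},\qquad\Pi_U=\pair{U_1,U_2}.
\]

\begin{Lemma}\label{lem:table}
Put $n_{UV}=(H_UH_V)$. Then $n_{PP}=n_{QQ}=0$, and
\begin{align*}
(\Sigma_U\Sigma_V\Sigma_{V'})&=2(n_{VV'}\deg H_U+n_{UV'}\deg H_V+n_{UV}\deg H_{V'}),\\
(\Sigma_V\Pi_U\bar\Pi_U)&=-2d(U)n_{UV},\\
(\Pi_P\Pi_Q\Pi_R)&=(\bar\Pi_P\bar\Pi_Q\bar\Pi_R)=-\eta.
\end{align*}
Every other product of three of the classes $\Sigma_U,\Pi_U,\bar\Pi_U$ has average zero over
the twists.
\end{Lemma}

\begin{proof}
The formulas follow from Lemmas~\ref{lem:square} and \ref{lem:int} and the projection
formula. Any other product transforms by a non-trivial character of the group of twists.
\end{proof}

The first proposition replaces a reducible cycle by a single virtual curve.

\begin{Proposition}\label{prop:merge}
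Let $Y$ be a cycle with $\eta<0$, and let $\epsilon>0$. There is a virtual curve with $\eta<0$
such that
\begin{equation}\label{eq:orth}
p=q=r=1,\qquad QP^\dagger=RP^\dagger=QR^\dagger=R\bar R^\dagger=0
\end{equation}
and
\[
\beta\le\beta(Y)+\epsilon,\quad\gamma\le\gamma(Y)+\epsilon,\quad
\alpha\le\beta+g\gamma+1,\quad\delta\le4g\beta+1.
\]
\end{Proposition}

\begin{proof}
Call a virtual curve \emph{centered} if $p>0$ and
\[
QP^\dagger=RP^\dagger=0,\qquad Q[H_P]=R[H_P]=0.
\]
After passing to finite covers of the components of $Y$ and changing $P$ slightly, we have
$p>0$ on each component. This accounts for $\epsilon$.
We center each component by subtracting from $Q$ and $R$ a constant and, if the kind is
$e_1$, a multiple of $P$. This preserves $z$. It does not increase $q,r,n,b$, by
Lemmas~\ref{lem:square} and \ref{lem:int}. Next we split each component into two halves, and
on one half we replace $(Q,R)$ by $(iQ,-iR)$. Then the sums of $QR^\dagger$ and of
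$R\bar R^\dagger$ over all components vanish.

For centered $\Gamma_1,\Gamma_2$, let $\Gamma_1*\Gamma_2$ be the virtual curve cut out on
$\Gamma_1\times\Gamma_2$ by $H_{P_1-P_2}/(p_1p_2)$, with the maps
\[
P=P_1,\qquad Q=\sqrt{p_1}\,Q_1+\sqrt{p_2}\,Q_2,\qquad R=\sqrt{p_1}\,R_1+\sqrt{p_2}\,R_2.
\]

\begin{Claim}
$\Gamma_1*\Gamma_2$ is centered and has $p=1$. The quantities
$z$, $q$, $r$, $n$, $b$, $QR^\dagger$ and $R\bar R^\dagger$ are additive under $*$.
\end{Claim}

In a product that contains the factor $H_{P_1-P_2}$, three rules apply.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item In the other factors, $P_1$ may be replaced by $P_2$ (Lemma~\ref{lem:square}).
\item If no other factor involves $\Gamma_2$, then integration over $\Gamma_2$ replaces
$H_{P_1-P_2}$ by $p_2$.
\item If the only other factor involving $\Gamma_2$ is $\pair{Q_2,u}$, $\pair{R_2,u}$ or a
conjugate of one of these, then the product vanishes. This follows from
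Lemma~\ref{lem:int}, from \eqref{eq:zero}, and from the centering.
\end{enumerate}
The same rules hold with the indices exchanged. Expand any of the quantities in question.
By (a) and (c), the terms in which $Q_1$ or $R_1$ occurs together with $Q_2$ or $R_2$
disappear. By (a) and (b), the remaining terms are those of $\Gamma_1$ and of $\Gamma_2$.
This proves the claim.

\smallskip
Let $\Gamma$ be the $*$-product of all the components. It has the required orthogonality, and
it satisfies the bounds for $\beta$ and $\gamma$. Let $\Gamma'$ be the $*$-product of $\Gamma$
with a twist of $\Gamma$. Then $\eta'=4\eta$, while $\beta$, $\gamma$ and the orthogonality are
unchanged. By Lemma~\ref{lem:table}, the average of $a'$ over the twists is
$2(a+qb+grn)+2\eta$. So there is a twist with
\[
\alpha'\le(\alpha+\beta+g\gamma)/2.
\]
On $\Gamma'$ we have $(\Sigma_R\Real\Pi_R)=0$ by (c), and $((\Real\Pi_R)^2)\le0$ by
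Lemma~\ref{lem:approx}(1). Since $2\Sigma_P-H_{P_1-P_2}$ is positive, we get
$w'\le2w+8grb$, that is,
\[
\delta'\le\delta/2+2g\beta.
\]
We repeat this step sufficiently often, and then rescale $Q$ and $R$.
\end{proof}

From now on $K$ denotes constants that depend only on $g$.

\begin{Proposition}\label{prop:step}
Let $\Gamma$ be a virtual curve with $\eta<0$ that satisfies \eqref{eq:orth}, and let
$0<\rho\le1$. There is a cycle $Y$ with $\eta(Y,Y)<0$ such that
\begin{align*}
\gamma(Y)&\le\gamma-\rho/2+K\rho^2(\alpha+\beta+\gamma+1),\\
\beta(Y)&\le(3\beta+\alpha+g\gamma)/4+K\rho(\beta+\delta)+1.
\end{align*}
\end{Proposition}

\begin{proof}
On the product of $\Gamma$ with a twist, put
\[
L_0=H_{P_1-P_2}+H_{Q_1-Q_2},\qquad L_1=H_{R_1+R_2},\qquad L=L_0+\rho L_1,
\]
and consider the maps
\[
P'=P_1+iP_2,\qquad Q'=Q_1+iQ_2,\qquad R'=R_1-iR_2.
\]
Thus
\[
H_{P'}=\Sigma_P-i\Pi_P+i\bar\Pi_P,\quad H_{Q'}=\Sigma_Q-i\Pi_Q+i\bar\Pi_Q,\quad
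H_{R'}=\Sigma_R+i\Pi_R-i\bar\Pi_R.
\]
Put $N=H_{P'}H_{Q'}$ and $N_0=H_{P_1-P_2}H_{Q_1-Q_2}$.
By \eqref{eq:zero} and \eqref{eq:orth}, the only products of two classes $\Pi_U,\bar\Pi_U$ with
non-zero degree are the $\Pi_U\bar\Pi_U$, of degree $-1,-1,-g$. Hence
\[
\deg N=2,\qquad\ell:=\deg(L^2)=4+8g\rho+2g(g-1)\rho^2.
\]
The class $L$ has degree $d=2+g\rho$ on the fibers of both projections, and the virtual curve
cut out by $L$ has $q'=r'=2d$.

\begin{Claim}
This virtual curve has $z'=(1+i)(d+2+\rho)z$.
\end{Claim}

By Lemma~\ref{lem:int}, integration against $L$ over the second factor turns $P_2,Q_2,R_2$ into
$P_1,Q_1,-\rho R_1$, up to constants. The same is true with the factors exchanged.
In the expansion of $z(P',Q',R')$, the terms with $0,1,2,3$ entries from the second factor
therefore contribute $z$ times
\[
d,\qquad 2i+i\rho,\qquad 2+\rho,\qquad id.
\]
This proves the claim. It follows that
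\begin{equation}\label{eq:eight}
|\eta'|/q'=|\eta'|/r'=(d+2+\rho)^2|\eta|/d\ge8|\eta|.
\end{equation}

We apply Lemma~\ref{lem:approx}(2) to each twist, and let $Y$ be the average of the resulting
cycles. Up to an arbitrarily small error, $Y$ has the invariants $z',q',r'$ above, and
\[
n(Y)\le(NL)-2\mu,\qquad b(Y)\le(H_{P'}H_{R'}L).
\]
Here and below, arithmetic numbers are averaged over the twists.
Put $\sigma=2(a+b+gn)$. Lemma~\ref{lem:table} gives
\[
(NL_0)=8n,\qquad(NL_1)=\sigma+2\eta,\qquad(N_0L_1)=\sigma-2\eta.
\]
All three summands of $L$ are nef, so $(L^3)\ge6\rho(N_0L_1)$, and hence
$2\mu\ge4\rho(N_0L_1)/\ell$. Therefore
\[
n(Y)\le8n+4\rho\eta+\rho(1-4/\ell)(\sigma-2\eta).
\]
Since $1-4/\ell\le K\rho$, the bound for $\gamma(Y)$ follows from \eqref{eq:eight}.

In the same way,
\begin{align*}
(H_{P'}H_{R'}L_0)&=4b+\sigma+2\eta\le6b+2a+2gn,\\
(H_{P'}H_{R'}L_1)&\le8(\Sigma_P\Sigma_R^2)=16(w+2gb).
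\end{align*}
Together with \eqref{eq:eight}, this gives the bound for $\beta(Y)$.
\end{proof}

\begin{Theorem}\label{thm:index}
Let $\Gamma$ be a smooth projective curve with an Abel--Jacobi map $j$, and let $P,Q$ be maps
of non-conjugate CM kinds. Then, on $\Gamma\times\Gamma$,
\[
h(\Gamma;P,Q):=-(\Pi_P\Pi_Q\Pi_j)\ge0.
\]
\end{Theorem}

\begin{proof}
For each kind $e$, choose an orthonormal basis of $e\Hom(\operatorname{Jac}\Gamma,A)_{\CC}$
for the form $UV^\dagger$. Then $\Pi_j=\sum_R\Pi_R$, where $R$ runs over these bases.
We show that each $\eta=-(\Pi_P\Pi_Q\Pi_R)$ is non-negative.

Suppose first that $\bar R$ has the same kind as $P$, and put $\kappa=\pair{P,\bar R}$.
Lemma~\ref{lem:square} gives $\Pi_P\Pi_R\equiv-\kappa_1\bar\kappa_2$. By Lemma~\ref{lem:int},
$\eta$ is the N\'eron--Tate height of $Q[\kappa]$, so $\eta\ge0$. The same argument applies if
$\bar R$ has the kind of $Q$.

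In the remaining case both propositions apply. Assume $\eta<0$, and put $Y_1=\Gamma$.
For any numbers $\rho_k\in(0,1]$, the two propositions give cycles $Y_k$ whose ratios satisfy
\begin{align*}
\gamma_{k+1}&\le\gamma_k-\rho_k/2+K\rho_k^2(\beta_k+\gamma_k+1),\\
\beta_{k+1}&\le(1+K\rho_k)\beta_k+K(\gamma_k+1).
\end{align*}
Take $\rho_k=\epsilon/k$ with $0<\epsilon\le1$, and let $m$ be the first index with
$\sum_{k\le m}\rho_k\ge4\gamma_1+4$. Let $k\le m$, and suppose that
$\gamma_1,\dots,\gamma_k\le\gamma_1$. The second inequality gives
\[
\beta_k\le e^{K(4\gamma_1+5)}\bigl(\beta_1+K(\gamma_1+1)k\bigr).
\]
So $\beta_k+\gamma_k+1\le K'k$, where $K'$ is independent of $\epsilon$.
If $KK'\epsilon\le1/4$, the first inequality gives $\gamma_{k+1}\le\gamma_k-\rho_k/4$.
By induction $\gamma_{m+1}\le-1$, which is impossible.
\end{proof}

\section{Nefness of the height line bundle}

Let $f:C\to S$ and $o$ be as in the introduction, let $j:C\to J$ be the Abel--Jacobi map, and
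let $\bar S$ be the smooth completion of $S$. Let $P,Q$ be maps on $C$ of non-conjugate CM
kinds $e_1,e_2$ that vanish along $o$. Using Deligne pairings for $C\times_SC\to S$ and
$C\to S$, we define
\[
D=D_{P,Q}=-\int\Pi_P\Pi_Q\Pi_j,\qquad M=\int H_PH_Q.
\]
These are integrable adelic line bundles on $S$ with real coefficients, and
$h_D(t)=h(C_t;P,Q)$.

We regard $P$ and $Q$ as combinations of homomorphisms from one CM abelian variety $A$,
composed with a morphism $C\to A$. Choose a number field $F$ over which everything is defined
and $A$ extends to an abelian scheme $\cA$. Theorem~\ref{thm:nef} may be proved after a finite
cover of $S$. So, by the properness of the stack of stable maps \cite{AO}, we may assume that
$C\to A$ extends to a morphism $\cC\to\cA$, where $\cC\to\cS$ is a flat family of nodal curves
over a regular projective model $\cS$ of $\bar S$. Then $M$ is a nef arithmetic divisor class
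on $\cS$ with continuous metric \cite{MoDel}.

\subsection{Local energies}
Let $v$ be a place of $F$, and let $\Gamma$ be a smooth curve over $\bar F_v$ with a morphism
to $A$. We define an energy $E_v(\Gamma)\ge0$.

Let $v$ be archimedean. The differentials $dP$ and $dQ$ take values in lines, so we regard them
as complex $1$-forms. Each is holomorphic or antiholomorphic. The form $k=(dP\wedge dQ)|_\Gamma$
has integral zero, because $P\bar Q^\dagger=0$. With a suitable scaling of $dP$, we have
\[
c_1(\Pi_P)\wedge c_1(\Pi_Q)=-k\boxtimes\bar k\quad\text{on }\Gamma\times\Gamma.
\]

Let $v$ be finite, and let $A_1,A_2$ be the reductions of the targets of $P,Q$. If
$e_1\Hom(A_2,A_1)_{\CC}\,\bar e_2=0$, put $\kappa=0$. Then $\Pi_P\Pi_Q$ has degree zero on every
product of two curves in $\cA_v$. Otherwise choose $\iota$ in this space with
$\iota^\dagger\iota=\bar e_2$, and put $\kappa=\pair{P,\iota\bar Q}\in NS(\cA_v)_{\CC}$.
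The geometric part of Lemma~\ref{lem:square} also holds for the reductions, because $e_1$ has
rank one on $\ell$-adic $H^1$. Hence, in this second case,
\begin{equation}\label{eq:kappa}
\Pi_P\Pi_Q=-\kappa\boxtimes\bar\kappa\quad\text{numerically on }\cA_v\times\cA_v.
\end{equation}
In both cases let $k$ be the measure on the reduction graph of $\Gamma$ that gives each vertex
the degree of $\kappa$ on the corresponding component. It has total mass zero. The measure
$c_1(\Pi_P)c_1(\Pi_Q)$ on the square of the graph is again $-k\boxtimes\bar k$.

At every place, let $G_v$ be the admissible Green function of $\Gamma$ \cite{ZhAd}, and put
\[
E_v(\Gamma)=\iint G_v\;k\boxtimes\bar k.
\]
By Thomson's principle, $E_v(\Gamma)$ is a fixed positive multiple of the least value of
$\int|\xi|^2$. Here $\xi$ runs over the $1$-forms with $d\xi=k$, or over the flows on the graph
with divergence $k$.

The class $-\Pi_j$ is the diagonal with its admissible metric, up to classes pulled back from
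the two factors. Such classes do not contribute, by Lemma~\ref{lem:int}. So for a curve
over $\Qb$ we have
\begin{equation}\label{eq:local}
h(\Gamma;P,Q)=(H_PH_Q)-\sum_vE_v(\Gamma).
\end{equation}
The same computation in the family shows that $D-M$ is the trivial line bundle on $S$ with
Green functions $-E_v(t)$, where $E_v(t)=E_v(C_t)$. In particular, for finite $v$ the function
$E_v$ extends continuously to the Berkovich space of $S$. For $x\in\bar S\setminus S$, let
$E_v(x)$ be the sum of the energies of the components of the normalization of $\cC_x$.
Theorem~\ref{thm:index} and \eqref{eq:local} give
\begin{equation}\label{eq:points}
h_M(x)\ge\sum_vE_v(x)\qquad\text{for all }x\in\bar S(\Qb).
\end{equation}

\begin{Lemma}\label{lem:usc}
For $x\in\bar S(\bar F_v)$ we have $\limsup_{t\to x}E_v(t)\le E_v(x)$.
\end{Lemma}

\begin{proof}
Let $v$ be finite. For $t$ near $x$, the curves $\cC_t$ and $\cC_x$ have the same reduction and
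the same measure $k$. The graphs of the normalization of $\cC_x$ are obtained from the graph of
$\cC_t$ by deleting the edges that come from nodes of $\cC_x$. The other edges keep their
lengths. Extending a minimal flow by zero gives $E_v(t)\le E_v(x)$.

Let $v$ be archimedean. The form $dP\wedge dQ$ has integral zero on each component of $\cC_x$.
So it equals $d\xi_0$ near this fiber, on a resolution of the total space. A minimal primitive
on the normalization is $\xi_0+\xi_1$ with $\xi_1$ closed. We may approximate $\xi_1$ in $L^2$ by
closed forms that vanish near the nodes. A smooth trivialization of the family away from the
nodes carries such a form to closed forms $\xi_t$ on the nearby fibers. The norms of
$\xi_0+\xi_t$ converge as $t\to x$, and the assertion follows.
\end{proof}

In particular, $E_v$ is bounded for archimedean $v$. By definition \cite{YZ}, $D-M$ is a limit of
model divisors supported on the boundary of an integral model of $S$. The boundedness forces
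their horizontal coefficients to tend to zero. Thus, for an arithmetic divisor $G$ of
$C^\infty$-type on any model of $\bar S$,
\begin{equation}\label{eq:DG}
(D\cdot G)=(M\cdot G)-\sum_v\int E_v\,c_1(G)_v.
\end{equation}

\subsection{Semipositivity}
Fix an archimedean place. Let $\VV$ be the local system $H_1(C_t,\CC)$, with intersection form
$\Omega$. Write $\VV=\mathcal{F}\oplus\bar{\mathcal{F}}$ for its Hodge decomposition, where
$\operatorname{Lie}J=\VV/\mathcal{F}$. The Betti coordinates of $j$ have a differential $d\nu$,
which is a closed real $1$-form on $C$ with values in $\VV$. Since $j$ is holomorphic,
$\bar\partial\nu$ has values in $\mathcal{F}$ and $\partial\nu$ has values in $\bar{\mathcal{F}}$.
Put
\[
\psi=\psi_{P,Q}=\int_{C/S}dP\wedge dQ\wedge d\nu=\psi'\,dt+\psi''\,d\bar t.
\]
This is a closed real-analytic $1$-form with values in $\VV$. Under Poincar\'e duality on the
fibers, it represents the class of $dP\wedge dQ$ in $H^1(S,R^1f_*\CC)$. According to the type of
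$dP\wedge dQ$, we have
\begin{equation}\label{eq:types}
\begin{array}{lll}
(2,0):&\psi'\in\mathcal{F},&\psi''=0,\\
(1,1):&\psi'\in\bar{\mathcal{F}},&\psi''\in\mathcal{F},\\
(0,2):&\psi'=0,&\psi''\in\bar{\mathcal{F}}.
\end{array}
\end{equation}

\begin{Lemma}\label{lem:curv}
The form $c_1(D)$ is a positive constant multiple of the Hodge norm density $|\psi|^2$.
It equals $c_1(M)-dd^cE_v$ as a current on $\bar S(\CC)$, and its mass is $\deg D$.
\end{Lemma}

\begin{proof}
Up to non-zero constants, the curvatures of $\Pi_P$, $\Pi_Q$ and $\Pi_j$ are
$dP_1\wedge d\bar P_2$, $dQ_1\wedge d\bar Q_2$ and $\Omega(d\nu_1\wedge d\nu_2)$. Integration over
the fibers shows that $c_1(D)$ is a non-zero constant multiple of
\[
\bigl(\Omega(\psi',\overline{\psi'})-\Omega(\psi'',\overline{\psi''})\bigr)\,dt\wedge d\bar t.
\]
By \eqref{eq:types}, it is therefore a non-zero real multiple of $|\psi|^2$.
So the local potentials of $D$ are all subharmonic or all superharmonic on $S$.
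They are bounded near $\bar S\setminus S$, so they extend there without creating mass.
The total mass is $\deg D=\deg M\ge0$, which determines the sign.
\end{proof}

\begin{Lemma}\label{lem:vert}
If $V$ is an effective vertical divisor on a model of $\bar S$, then $(D\cdot V)\ge0$.
\end{Lemma}

\begin{proof}
We may assume that $V$ lies on $\cS$, over one place $v$. If $\kappa=0$, then $E_v=0$ and
$(D\cdot V)=(M\cdot V)\ge0$. So we may assume \eqref{eq:kappa}, and that $C\to A$ is not constant
on the fibers.

Let $\cC^m$ be the $m$-th fiber power over $\cS$. For $\zeta_1,\dots,\zeta_m\in NS(\cA_v)_{\CC}$
and a line bundle $\mathcal{L}$ on a projective model dominating $\cC^m$, put
\[
I(\mathcal{L};\zeta_1,\dots,\zeta_m)=\deg(\mathcal{L}\cdot V\cdot\zeta_1\cdots\zeta_m).
\]
Here $\zeta_l$ is pulled back through the $l$-th factor.

\begin{Claim}
$I$ extends by continuity to adelic line bundles on $C^m$. It is non-negative if $\mathcal{L}$ is
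nef and the $\zeta_l$ are ample.
\end{Claim}

We may take the $\zeta_l$ ample, and the boundary divisor $G_0$ pulled back from $\cS$.
Suppose $0\le G\le2\epsilon G_0$. The horizontal part of $G$ contributes non-negatively to $I(G)$.
Components of $G$ over closed points of $\cS$ contribute zero. The remaining part of $G$ is at
most $O(\epsilon)$ times the fiber over $v$. It contributes $O(\epsilon)$, as one sees by writing
$V$ as a difference of ample divisors on $\cS$. Hence $I(G)\ge-O(\epsilon)$, uniformly in the
model. Applying this to $2\epsilon G_0-G$ as well, we get $I(G)=O(\epsilon)$. This gives the
continuity, and the positivity passes to the limit.

\smallskip
Write $\kappa=\kappa'+i\kappa''$ with $\kappa',\kappa''$ real. By \eqref{eq:kappa} and symmetry,
$(D\cdot V)$ is a positive multiple of
$I(\Pi_j;\kappa',\kappa')+I(\Pi_j;\kappa'',\kappa'')$.
Choose $\zeta$ such that $\zeta\pm\kappa'$ are ample. These two classes have the same degree
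$d>0$ on the fibers. Let $m$ be even, and choose signs $s_1,\dots,s_m$ with sum zero.
By the projection formula,
\begin{align*}
0&\le d^{2-m}I\bigl(H_{s_1j_1+\dots+s_mj_m};\zeta+s_1\kappa',\dots,\zeta+s_m\kappa'\bigr)\\
&=\sum_{l\ne l'}s_ls_{l'}I(\Pi_j;\zeta+s_l\kappa',\zeta+s_{l'}\kappa')+O(m)
=m^2I(\Pi_j;\kappa',\kappa')+O(m).
\end{align*}
So $I(\Pi_j;\kappa',\kappa')\ge0$, and the same argument applies to $\kappa''$.
\end{proof}

\begin{Theorem}\label{thm:nef}
\begin{enumerate}
\item $(D\cdot G)\ge0$ for every effective arithmetic divisor $G$ of $C^\infty$-type on a model
of $\bar S$.
\item If $\deg D>0$, then $(D^2)\ge0$.
\item If $\deg D>0$ and $t_m\in S(\Qb)$ are distinct points with $h_D(t_m)\to0$, then their Galois
orbits over $F$ are equidistributed in $\bar S(\CC)$ with respect to $c_1(D)/\deg D$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) After enlarging $F$, the horizontal part of $G$ is $\sum m_xx$ with rational points $x$.
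Let $g_v\ge0$ be the Green functions of $G$. Outside a finite set $V_0$ of places, which contains
the archimedean ones, $c_1(G)_v$ is supported at the Gauss point of a smooth fiber, and $E_v$
vanishes there. For $v\in V_0$ we replace $g_v$ by $\max\{g_v-\lambda,0\}$, with $\lambda$ large.
We smooth the maximum at archimedean places, and take $\lambda$ in the value group at finite
places. Let $G_\lambda$ be the resulting divisor.

The difference $G-G_\lambda$ is effective and has no horizontal part. So
$(D\cdot G)\ge(D\cdot G_\lambda)$, by Lemmas~\ref{lem:curv} and \ref{lem:vert}.
For $v\in V_0$, the measure $c_1(G_\lambda)_v$ is positive up to an error of total variation $o(1)$,
and it tends to $\sum m_x\delta_x$ as $\lambda\to\infty$. By \eqref{eq:DG}, Lemma~\ref{lem:usc} and
the nefness of $M$,
\[
(D\cdot G_\lambda)\ge\sum_xm_x\Bigl(h_M(x)-\sum_{v\in V_0}E_v(x)\Bigr)-o(1).
\]
The sum is non-negative by \eqref{eq:points}.

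(2) We use Moriwaki's generalized Hodge index theorem, in the form of \cite{MoNum} (see also
\cite[Section~6]{MoCont}): an integrable arithmetic $\RR$-divisor $G$ on an arithmetic surface
with $\deg G\ge0$ satisfies $\widehat{\operatorname{vol}}(G)\ge(G^2)$.

Put $d=\deg D$, and let $c>-(D^2)/(2d)$. Since $D$ is integrable, it is a limit of
$C^\infty$ model divisors $D_l$ in such a way that intersection numbers converge. For large $l$,
the divisor $D_l+c$ has positive degree and positive self-intersection. So it is big, and (1) gives
$(D\cdot(D_l+c))\ge0$. Hence $(D^2)+cd\ge0$. Letting $c$ tend to $-(D^2)/(2d)$, we get $(D^2)\ge0$.

(3) Since $d>0$, the points $t_m$ have bounded Weil height. So $h_{D_l}\to h_D$ uniformly on them.
Let $u$ be a smooth real function on $\bar S(\CC)$, and use it to change the Green function of $D$
at the given place. The bigness argument of (2) gives
\[
\liminf_mh_{D+\epsilon u}(t_m)\ge\frac{((D+\epsilon u)^2)}{2d}
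\ge\epsilon\,\frac{(D\cdot u)}{d}-O(\epsilon^2).
\]
Up to the weight of the place, $(D\cdot u)=\int u\,c_1(D)$, by \eqref{eq:DG} and
Lemma~\ref{lem:curv}. We let $\epsilon$ tend to zero from both sides, as in \cite{SUZ}.
\end{proof}

\section{Comparison of curvature forms}

We work over $\CC$ and use two results from Hodge theory.
By Deligne \cite{De}, $\VV$ is semisimple, its isotypic components are complex subvariations of
Hodge structure, and each irreducible factor carries a polarized complex variation that is unique
up to a shift. Let $\VV^b$ be the sum of the isotypic components with bounded monodromy.
It follows that the Hodge decomposition of $\VV^b$ is flat.
By Zucker \cite{Zu}, a square-integrable harmonic $1$-form with values in $\VV$ vanishes if its class
in $H^1(S,\VV)$ does.

\begin{Proposition}\label{prop:compare}
Let $\psi$ and $\chi$ be non-zero forms $\psi_{P,Q}$, of types $(1,1)$ and $(2,0)$ respectively in
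the sense of \eqref{eq:types}. If $|\psi|^2$ is a constant multiple of $|\chi|^2$, then both forms
take values in $\VV^b$.
\end{Proposition}

\begin{proof}
On the universal cover $\tilde S$, we identify $\VV$ and $\VV^b$ with vector spaces $V$ and $V^b$.
Write $\psi=d\phi$ there. For $g\in\pi_1(S)$ we have $\phi(gt)=g\phi(t)+c_g$, where $c_g$ is a cocycle
representing the class of $\psi$.

For any $t,u\in\tilde S$ we have $V=\mathcal{F}_t\oplus\bar{\mathcal{F}}_u$, because the hermitian form
$i\Omega(x,\bar y)$ is definite of opposite signs on the two spaces. Define $\phi(t,u)\in V$ by
\[
\phi(t,u)\equiv\phi(t)\bmod\mathcal{F}_t,\qquad\phi(t,u)\equiv\phi(u)\bmod\bar{\mathcal{F}}_u.
\]
By \eqref{eq:types}, it is holomorphic in $t$ and antiholomorphic in $u$. Define $\phi^*(t,u)$ in the
same way from $\bar\phi$, and put
\[
\Phi(t,u)=\Omega(\partial_t\phi,\bar\partial_u\phi^*)-\Omega(\bar\partial_u\phi,\partial_t\phi^*).
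\]
The hypothesis says that, for some constant $c\ne0$,
\begin{equation}\label{eq:kernel}
\Phi(t,u)=c\,\Omega\bigl(\chi'(t),\overline{\chi'(u)}\bigr)
\end{equation}
when $u=t$. By analytic continuation, this holds for all $t$ and $u$.

\begin{Claim}
$\psi$ takes values in $\VV^b$.
\end{Claim}

Fix $t$, and evaluate \eqref{eq:kernel} at $(gt,t)$. This amounts to applying $x\mapsto gx+c_g$ to
$\phi$, and $g$ to $\mathcal{F}$ and $\chi'$, in the first variable only. Both sides are then values of
regular functions on the real algebraic group $Sp(V_{\RR})\ltimes V$, where $V$ is regarded as a real
vector space. So the identity holds on the Zariski closure $\mathbf{G}$ of the elements $(g,c_g)$.

Let $U=\mathbf{G}\cap V$ be the subgroup of translations. Translation by $x\in U$ does not change the
right side. It changes the left side by a polynomial in $x$ of degree at most two. The quadratic part
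is obtained by replacing $\phi$ and $\phi^*$ with the components of $x$ and $\bar x$ in
$\bar{\mathcal{F}}_u$. Let $\theta:\mathcal{F}\to\bar{\mathcal{F}}$ be the Kodaira--Spencer map, extended
by zero on $\bar{\mathcal{F}}$. At $u=t$, the component of $x$ has derivatives $-\theta x$ in $t$ and
$\bar\theta x$ in $\bar u$. So the quadratic part is
\[
-\Omega(\theta x,\overline{\theta x})+\Omega(\bar\theta x,\overline{\bar\theta x}).
\]
This is a non-zero multiple of $|\theta x|^2+|\bar\theta x|^2$. Hence $\theta x=\bar\theta x=0$ for all
$x\in U$ and all $t$. The Hodge norm of such an $x$ is then constant, so $U\subset V^b$.

The group $\mathbf{G}/U$ is reductive, so it has a fixed point in $V/U$. Let $\psi_1$ be the component of
$\psi$ in the complement of $\VV^b$. It follows that the class of $\psi_1$ is zero.
The form $\psi_1$ is closed, and it is square-integrable by Lemma~\ref{lem:curv}. By \eqref{eq:types}, the
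Hodge star and the Weil operator agree on it up to sign, so it is also coclosed. Zucker's theorem gives
$\psi_1=0$, which proves the claim.

\smallskip
Since the Hodge decomposition of $\VV^b$ is flat, we now have
\[
\Phi(t,u)=\Omega\bigl(\psi'(t),\overline{\psi'(u)}\bigr)-\Omega\bigl(\psi''(u),\overline{\psi''(t)}\bigr).
\]
So \eqref{eq:kernel} shows that $g\mapsto\Omega(gx,\bar x)$ is bounded, where $x=\chi'(t)$.
This function is the sum of the functions $\Omega(gx_\lambda,\bar x_\lambda)$ over the isotypic components
$x_\lambda$ of $x$. If $x_\lambda\ne0$, the corresponding summand is non-zero at $g=1$, because
$x_\lambda\in\mathcal{F}$. The two-sided translates of the sum are bounded, and they span all matrix
coefficients of each irreducible representation that occurs in it. Hence $x\in V^b$.
\end{proof}

\section{The height gap}

\begin{Theorem}\label{thm:main}
In the setting of the introduction, assume conditions \textup{(i)} and \textup{(ii)} of
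Theorem~\ref{thm:A}. Then there is $c>0$ such that $\pair{z_t,z_t}_{BB}\ge c\max\{1,h(t)\}$ for all but
finitely many $t\in S(\Qb)$.
\end{Theorem}

\begin{proof}
We use Zhang's formula \cite[Theorem~2.3.5]{ZhGS}. For endomorphisms $u_1,u_2,u_3$ of the Jacobian of a
pointed curve, regarded as correspondences, it says that
\[
\pair{\Delta,(u_1\otimes u_2\otimes u_3)\Delta}_{BB}=(\hat u_1\hat u_2\hat u_3),
\]
where $\hat u=-\pair{uj_1,j_2}$ is the admissible line bundle attached to $u$.

For each CM kind, choose an orthonormal basis of the maps of that kind on $C_t$ that come from
homomorphisms on $B$. It can be taken independent of $t$. The idempotent $\pi$ is self-adjoint, and over
$\CC$ it is a sum of tensor products of kinds. No pair of conjugate kinds occurs in it, because $T$ has no
Hodge class. Hence
\[
\pair{z_t,z_t}_{BB}=\pair{\Delta_t,z_t}_{BB}=\sum_{(P,Q)}h_{D_{P,Q}}(t),
\]
where the sum is over the pairs of basis elements with $dP\otimes dQ\in T_{\CC}$. Each term is
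non-negative by Theorem~\ref{thm:index}.

The classes of the forms $\psi_{P,Q}$ span $W_{\CC}$. By (i), one of these forms is non-zero of type
$(1,1)$. Another is non-zero of type $(2,0)$, since $W$ is non-zero and has no Hodge class. By
Lemma~\ref{lem:curv}, the sum of the $D_{P,Q}$ has positive degree. So
$\pair{z_t,z_t}_{BB}\ge c_1h(t)-c_2$ with $c_1>0$. It remains to exclude a sequence of distinct points
$t_m$ with $\pair{z_{t_m},z_{t_m}}_{BB}\to0$.

Along such a sequence every $h_{D_{P,Q}}$ tends to zero. By Theorem~\ref{thm:nef}(3), all the non-zero
densities $|\psi_{P,Q}|^2$ are proportional. By Proposition~\ref{prop:compare} and complex conjugation,
every $\psi_{P,Q}$ takes values in $\VV^b$.

Let $\VV'$ be the smallest sum of isotypic components with $W_{\CC}\subset H^1(S,\VV')$. Since $W$ is defined
over $\QQ$, the system $\VV'$ is stable under $\operatorname{Aut}(\CC)$, so it is defined over $\QQ$. Its
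monodromy is bounded and preserves a lattice, so it is finite. This contradicts (ii).
\end{proof}

\begin{Corollary}\label{cor:pencil}
Let $X$ be a smooth projective surface over $\Qb$ whose Albanese variety $B$ has complex multiplication.
Suppose that the cup product $T\to H^2(X)$ does not vanish on $T^{1,1}$. Let $C\to S$ be the smooth part of a
Lefschetz pencil of very ample curves on $X$, with a base point as section. Then the conclusion of
Theorem~\ref{thm:main} holds.
\end{Corollary}

\begin{proof}
The kernel of $H^2(X,\QQ)\to H^2(C,\QQ)$ consists of Hodge classes. So $W$ is isomorphic to the image of $T$ in
$H^2(X,\QQ)$, and (i) holds. By Picard--Lefschetz theory, the vanishing cohomology is zero or irreducible with
infinite monodromy. Hence every local subsystem of $R^1f_*\QQ$ with finite monodromy lies in the constant system
$H^1(X,\QQ)$. Since $S$ is rational, $H^1(S,\QQ)\otimes H^1(X,\QQ)$ is pure of weight three. But $W$ has weight
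two, so (ii) holds.
\end{proof}

\begin{Remark}
Let $T$ be the transcendental part. The hypothesis of Corollary~\ref{cor:pencil} holds for simple CM abelian
surfaces and for products of two non-isogenous CM elliptic curves, where the image of $T$ has Hodge numbers
$(1,2,1)$. It also holds for the square of a Fermat curve of prime degree at least $5$. It fails for the square
of a CM elliptic curve. There Theorem~\ref{thm:nef} still applies, but it gives only one limit measure, and we do
not know whether the height gap persists.
\end{Remark}

\end{document}
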